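\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}

\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\e{\varepsilon} \def\s{\sigma}
\def\si{\Sigma} \def\O{\Omega} \def\G{\Gamma}
\def\lg{\langle} \def\rg{\rangle}
\def\FF{\mathbb{F}} \def\D{{\rm D}} \def\C{{\rm C}} \def\N{{\rm N}}
\def\PSL{{\rm PSL}} \def\PGL{{\rm PGL}} \def\GL{{\rm GL}} \def\SL{{\rm SL}}
\def\SO{{\rm SO}} \def\PG{{\rm PG}} \def\Tr{{\rm Tr}} \def\Fix{{\rm Fix}}
\def\PGammaL{{\rm P\Gamma L}} \def\PSigmaL{{\rm P\Sigma L}}
\def\qed{\hfill $\Box$\medskip} \def\demo{\noindent{\bf Proof}\hskip10pt}

\begin{document}
\begin{center}
{\bf\large A Short Proof of the Burness-Giudici Conjecture\\
for Groups with Socle $\PSL(2,q)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
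\end{center}

\begin{abstract}
Let $G$ be a primitive permutation group with a base of size two, and let $\G$ be
the set of points that form a base with a given point $\a$. Burness and Giudici
conjectured that $\G\cap\G^g\ne\emptyset$ for all $g\in G$. For groups with socle
$\PSL(2,q)$, this was proved by Chen and Du when $\a^g\notin\G$, and by Burness and
Huang when $\a^g\in\G$. We give a short proof that covers both cases at once, see
Theorem~\ref{main}. It uses no character sum estimate, no theorem on primitive
elements and no computer. The main tool is the observation that an odd cycle of
points, in which consecutive points have no common neighbor in the Saxl graph,
forces $\G$ to be small.
\end{abstract}

\section{Introduction}
Let $G$ be a permutation group on a finite set $\O$. A set of points fixed pointwise
by no nonidentity element of $G$ is called a {\em base}, and $b(G)$ stands for the
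least size of a base. The survey \cite{BC} describes the history of this invariant
and its uses.

Suppose that $G$ is transitive and $b(G)=2$. The {\em Saxl graph} $\si(G)$, defined
by Burness and Giudici \cite{BG}, has the points of $\O$ as vertices and the bases
of size two as edges. The neighbors of a point $\a$ make up the union $\G$ of the
regular orbits of $G_\a$, and the neighbors of $\a^g$ make up $\G^g$.

\begin{conj}{\rm \cite[Conjecture 4.5]{BG}}\label{BGC}
If $G$ is primitive and $b(G)=2$, then any two vertices of $\si(G)$ have a common
neighbor. Equivalently, $\G\cap\G^g\ne\emptyset$ for all $g\in G$.
\end{conj}

Rizzoli and Thomas \cite{RT} have found counterexamples of affine, product and
twisted wreath type, but the conjecture is open for almost simple groups. For socle
$\PSL(2,q)$, Chen and Du \cite{CD} proved that $\G\cap\G^g\ne\emptyset$ whenever
$\a^g\notin\G$, so that $\si(G)$ has diameter $2$. Building on this, Burness and
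Huang \cite[Theorem 4.22]{BH} settled the case $\a^g\in\G$. The other groups of Lie
rank one are studied in \cite{CD2,CDL}. Our aim is a short proof of the result for
$\PSL(2,q)$ that is independent of \cite{CD} and \cite{BH}.

\begin{theorem}\label{main}
Let $G$ be a primitive group with socle $\PSL(2,q)$, where $q\ge5$, and suppose that
$b(G)=2$. Then $\G\cap\G^g\ne\emptyset$ for every $g\in G$.
\end{theorem}

The conclusion is clear if $|\G|>\frac12|\O|$. The difficulty lies in the two actions
in which the socle has dihedral stabilizers, where this inequality fails infinitely
often. For the stabilizer $\D_{q+1}$, the proof in \cite{CD} combines Weil's bound
with a detailed study of an incidence graph. For $\D_{q-1}$, it uses a theorem on
primitive elements at which a quadratic polynomial takes a square value, and Magma
for $q\le79$ and $q=121,169$.

We replace these arguments by two elementary ones. For $\D_{q+1}$, a pair of points
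with no common neighbor would lie on a closed walk of five such pairs, and this forces
$|\G|\le\frac25|\O|$, which is false. For $\D_{q-1}$, we color the projective line
with four colors and apply the pigeonhole principle. In the other actions a count of
fixed points gives $|\G|>\frac12|\O|$ for all but six groups, with no need to
determine the suborbits. These six groups have degree less than $1000$, so they are
covered by the Magma verification reported in \cite{BG}. We nevertheless treat them by
hand, in Subsection~\ref{six}.

Several ingredients come from earlier work. The division into cases is that of
\cite{CD}. Counting fixed points to find bases is the method of Liebeck and Shalev
\cite{LS}, applied to Saxl graphs in \cite{BG}. The Johnson graph in
Lemma~\ref{pgl} is from \cite[Example 2.5]{BG}, and criteria for a base in terms of
nonsquares, like Lemma~\ref{base}(i), occur in \cite{CD,BH}. Lemma~\ref{walk}(i)
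is a form of the familiar bound that an odd cycle places on the independence ratio of
a vertex-transitive graph (see \cite{AC}). We know of no previous application of
it to Saxl graphs.

\section{Preliminary Results}
Throughout, $q=p^n$ with $p$ prime, $d=(2,q-1)$, $T=\PSL(2,q)$ and $P=\PGL(2,q)$. The
map $z\mapsto z^p$ induces the automorphism $f$, so that $\PGammaL(2,q)=P\lg f\rg$
and $\PSigmaL(2,q)=T\lg f\rg$. We write $\D_m$ for the dihedral group of order $m$,
and $\Fix(K)$ for the set of points fixed by $K$. The first two propositions are the
standard facts on these groups that we need.

\begin{prop}\label{max}{\rm (Dickson; see \cite[Sections 2 and 3]{Giu})}
Let $q\ge5$ and $T\le G\le\PGammaL(2,q)$. Let $M$ be a maximal subgroup of $G$ not
containing $T$, and set $M_0=M\cap T$. Then $M=\N_G(M_0)$, and $M_0$ is one of the
following subgroups, each of which is unique up to conjugacy in $P$:
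\begin{enumerate}
\item[\rm(i)] the normalizer $\D_{2(q\pm1)/d}$ of a torus, where $G\ne T$ if $q=7$;
\item[\rm(ii)] $\PSL(2,q_0)$, where $q=q_0^r$, $r$ is an odd prime and $q_0\ge3$;
\item[\rm(iii)] $A_4$, where $q=p\equiv\pm3\pmod 8$; here $\N_P(M_0)\cong S_4$, and
$G=P$ if $q=11$;
\item[\rm(iv)] $S_4$, where $q=p\equiv\pm1\pmod 8$ and $G=T$;
\item[\rm(v)] $A_5$, where $q=p\equiv\pm1\pmod{10}$ and $G=T$;
\item[\rm(vi)] $A_5$, where $q=p^2$, $p\equiv\pm3\pmod{10}$ and $G\le\PSigmaL(2,q)$;
here the normalizer of $M_0$ in $\PSigmaL(2,q)$ is $S_5$;
\item[\rm(vii)] the stabilizer of a point of $\PG(1,q)$, or $\PGL(2,q_0)$ with
$q=q_0^2$ and $q_0\ge3$.
\end{enumerate}
\end{prop}

\begin{prop}\label{classes}
{\rm (\cite[II.8]{Hup}, \cite[Proposition 4.9.1]{GLS})} Let $q\ge4$ and let $\ell$
be a prime.
\begin{enumerate}
\item[\rm(i)] If $q$ is odd and $\ell$ divides $\frac12(q-\e)$, where $\e=\pm1$, then
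the subgroups of order $\ell$ in $T$ form one $T$-class, of size $\frac12q(q+\e)$. If
$q\equiv\e\pmod4$, then the involutions in $P\setminus T$ form one class, of size
$\frac12q(q-\e)$.
\item[\rm(ii)] If $\s\in\lg f\rg$ has order $\ell$, then every element of order $\ell$
in the coset $P\s$ is $P$-conjugate to $\s$, and $\C_P(\s)=\PGL(2,q^{1/\ell})$.
\end{enumerate}
\end{prop}

Now let $G$ be any transitive nonregular group on $\O$. Put $M=G_\a$, define $\G$
and $\si(G)$ as before, and set
$$\rho=|\G|/|\O|.$$
Note that $|\G|$ is a multiple of $|M|$, and that $\O\setminus\G$ is the union of the
sets $\Fix(K)$, where $K$ runs over the subgroups of prime order of $M$.

\begin{lem}\label{count}
Let $\mathcal C$ be a class of subgroups of $G$ under conjugation by a transitive
subgroup, and suppose that exactly $m$ members of $\mathcal C$ lie in $M$. Then each
member fixes $m|\O|/|\mathcal C|$ points. So the members lying in $M$ together fix
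a proportion at most $m^2/|\mathcal C|$ of $\O$.
\end{lem}
\demo Count the pairs $(K,\b)$ with $K\in\mathcal C$ and $\b\in\Fix(K)$ in two ways.
\qed

Let $\Delta$ be the graph on $\O$ in which two distinct points are joined when they
have {\em no} common neighbor in $\si(G)$. Every permutation of $\O$ that normalizes
$G$ preserves $\Delta$. Our task is to show that $\Delta$ has no edge.

\begin{lem}\label{walk}
Suppose that $\rho>0$.
\begin{enumerate}
\item[\rm(i)] If $\Delta$ has a closed walk of length $2k+1$, then
$\rho\le\frac{k}{2k+1}$.
\item[\rm(ii)] If $\rho>\frac12$, then $\Delta$ has no edge.
\item[\rm(iii)] If $G$ is primitive of rank at most $R$ and
$\rho>\frac{R-1}{2R-1}$, then $\Delta$ has no edge.
\end{enumerate}
\end{lem}
\demo (i) Arrange the $\si(G)$-neighborhoods of the $2k+1$ terms of the walk in
cyclic order. Consecutive ones are disjoint, so a point lies in at most $k$ of them.
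Thus $(2k+1)|\G|\le k|\O|$.

(ii) An edge gives two disjoint sets of size $|\G|$.

(iii) Suppose that $\Delta$ has an edge. By primitivity, $\Delta$ is connected and
not bipartite. So some edge joins two points at the same distance $k$ from $\a$,
which gives a closed walk of length $2k+1$. The distance from $\a$ is constant on
suborbits, so $k\le R-1$, contrary to (i).
\qed

\section{Proof of Theorem \ref{main}}
Let $G$ be as in Theorem~\ref{main}, with $M=G_\a$ and $M_0=M\cap T$. As
$\PGammaL(2,q)/T$ is abelian, $P$ normalizes $G$, so we may choose $M_0$ freely in
its $P$-class. We may also replace $G$ by a larger group acting on $\O$ and find
common neighbors for that group, since its bases are bases for $G$. Case (i) of
Proposition~\ref{max} is treated in Subsection~\ref{dih}, case (ii) in
Subsection~\ref{sub}, and the other cases in Subsection~\ref{rest}.

\subsection{$M_0=\D_{\frac{2(q-\e)}{d}}$ where $\e=\pm1$}\label{dih}

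\begin{theorem}\label{main1}
If $M_0$ is the normalizer of a torus, then $\Delta$ has no edge.
\end{theorem}

For $\e=1$, we identify $\O$ with the set of $2$-subsets of $\PG(1,q)$. For $\e=-1$,
we identify it with the set of pairs $\{z,z^q\}$, where
$z\in\FF_{q^2}\setminus\FF_q$. After a reduction and a criterion for bases, both
valid for either sign, the theorem is proved in Lemmas~\ref{split} and~\ref{nonsplit}.

\subsubsection{A reduction and a criterion for bases}

\begin{lem}\label{pgl}
Theorem~\ref{main1} holds if $P\le G$ or $q\le7$.
\end{lem}
\demo Let $\{a,a'\}$ and $\{b,b'\}$ be disjoint members of $\O$. Exactly one element
of $\PGL(2,q^2)$ interchanges $a$ with $a'$ and $b$ with $b'$: in a coordinate with
$a=0$ and $a'=\infty$, it is $z\mapsto bb'/z$. Being unique, it commutes with
$z\mapsto z^q$, and so it lies in $P$.

Suppose that $P\le G$. Then the two pairs in a base must meet. Hence $\e=1$, and we
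may take the base to consist of $\{0,\infty\}$ and $\{1,\infty\}$. These are both
fixed by $f$, so $G\cap\lg f\rg=1$ and $G=P$.

Whenever $\e=1$ and $G\le P$, two pairs with exactly one point in common form a base.
Thus $\si(G)$ contains the Johnson graph, in which any two vertices have a common
neighbor. By Proposition~\ref{max}(i), the only case left is $G=\PSL(2,5)$ with
$\e=-1$. There $|\O|=10$ and $|\G|\ge|M|=6$, so Lemma~\ref{walk}(ii) applies.
\qed

For the rest of Subsection~\ref{dih} we may assume that {\em $q\ge9$ is odd and
$G\cap P=T$}. Let $e=1$ if $\e=1$, and let $e$ be a nonsquare of $\FF_q$ if $\e=-1$.
On the space $V$ of $2\times2$ matrices of trace zero over $\FF_q$, define a
nondegenerate symmetric form by $(x,y)=\Tr(xy)/2e$. Then
$$xy+yx=2e\,(x,y)I,$$
and $P$ acts on $V$ by conjugation as $\SO(V)$. Put
$$X=\{x\in V\mid (x,x)=1\}=\{x\in V\mid x^2=eI\}.$$
Sending $x$ to its two eigenlines over $\FF_{q^2}$ identifies $X/\{\pm1\}$ with $\O$.

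Let $\Lambda$ be the set of $c\in\FF_q$ for which $1-c^2$ is a nonsquare. Let
$B\subseteq\Lambda$ consist of those $c$ for which $1-c^2$ lies in a proper subfield,
and put $s=|B|$. Both sets are closed under $c\mapsto-c$.

\begin{lem}\label{base}
\begin{enumerate}
\item[\rm(i)] If $x,y\in X$ and $(x,y)\in\Lambda\setminus B$, then the points $\pm x$
and $\pm y$ form a base for $G$.
\item[\rm(ii)] $|\Lambda|\ge\frac12(q-3)$ and $10s\le q-8$.
\end{enumerate}
\end{lem}
\demo (i) Put $c=(x,y)$ and let $g\in G$ fix both points. The quantity
$c^2=\Tr(xy)^2/(4\det x\det y)$ is unchanged by conjugating or rescaling $x$ and $y$,
so it is fixed by the field automorphism associated with $g$. As $1-c^2$ generates
$\FF_q$, this automorphism is trivial and $g\in G\cap P=T$.

Since $c\ne0$, the isometry $g$ either fixes both $x$ and $y$ or negates both. Since
$c^2\ne1$, the plane $\lg x,y\rg$ is nondegenerate, and an element of $\SO(V)$ is
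determined by its action on this plane. The matrix $w=xy-yx$ anticommutes with $x$ and
$y$, and
$$\det w=-w^2=4e^2-(xy+yx)^2=4e^2(1-c^2),$$
where scalars are identified with scalar matrices. So $g$ is either $1$ or the image
of $w$ in $P$. The latter is not in $T$, because $\det w$ is a nonsquare.

(ii) The map $c\mapsto(1-c)/(1+c)$ permutes $\FF_q\setminus\{-1\}$, and its value is
a nonsquare exactly when $c\in\Lambda$. This gives the first inequality. If $c\in B$
and $1-c^2$ lies in a proper subfield $E$, then $[\FF_q:E]$ is odd, since $1-c^2$ is a
nonsquare. Hence $c\in E\setminus\{0,\pm1\}$, and
$$s\le\sum_{1\le m\le n/3}(p^m-3)<\tfrac32q^{1/3}.$$
The sum is $0$ for $q<125$, and $15q^{1/3}\le q-8$ for $q\ge125$.
\qed

\subsubsection{$M_0=\D_{q-1}$}

\begin{lem}\label{split}
If $\e=1$, then any two points $\a,\b\in\O$ have a common neighbor.
\end{lem}
\demo Let $\eta$ be the quadratic character of $\FF_q$ and put $\kappa=-\eta(-1)$.
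Choose a coordinate on $\PG(1,q)$ in which $\a=\{0,\infty\}$, and for $u\notin\a$ let
$\eta_\a(u)$ be the value of $\eta$ at the coordinate of $u$. The pair $\a$ and a
pair $\{u,v\}$ disjoint from it are represented in $X$ by
$$x=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
y=\frac1{u-v}\begin{pmatrix}u+v&-2uv\\2&-u-v\end{pmatrix}.$$
Here $c=(x,y)=(u+v)/(u-v)$ and $1-c^2=-4uv/(u-v)^2$. Thus $c\in\Lambda$ exactly when
$\eta_\a(v)=\kappa\eta_\a(u)$. For fixed $u$, distinct $v$ give distinct $c$. By
Lemma~\ref{base}(i), all but at most $s$ of the points $v\ne u$ with
$\eta_\a(v)=\kappa\eta_\a(u)$ therefore give a neighbor $\{u,v\}$ of $\a$.

Define $\eta_\b$ in the same way. Give each point $u$ of
$U=\PG(1,q)\setminus(\a\cup\b)$ the color $(\eta_\a(u),\eta_\b(u))$. We claim that for
some $u\in U$, at least $\frac14(q-7)$ other points of $U$ have $\kappa$ times the
color of $u$.

Note that $|U|\ge q-3$. If $\kappa=1$, take $u$ in a largest color class. Suppose
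that $\kappa=-1$. Each of $\eta_\a$ and $\eta_\b$ sums to $0$ over its domain, and so
its sum over $U$ is at most $2$ in absolute value. The sizes of two opposite color
classes differ by $\frac12|\sum_U(\eta_\a\pm\eta_\b)|\le2$. One of the two pairs of
opposite classes covers at least $\frac12(q-3)$ points, so both of its classes have
size at least $\frac14(q-7)>0$. This proves the claim.

By Lemma~\ref{base}(ii), $\frac14(q-7)>2s$. So for one of the points $v$ supplied by
the claim, $\{u,v\}$ is a neighbor of both $\a$ and $\b$.
\qed

\subsubsection{$M_0=\D_{q+1}$}

\begin{lem}\label{nonsplit}
If $\e=-1$, then $\Delta$ has no edge.
\end{lem}
\demo Let $x\in X$. The plane $x^\perp$ is anisotropic. Indeed, a nonzero isotropic
vector in it would be a nilpotent matrix anticommuting with $x$, and its kernel would
be an eigenline of $x$ over $\FF_q$. It follows that the quadric $X$ contains no
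affine line, and so meets each affine line in at most two points.

An anisotropic plane represents $0$ once and each nonzero scalar $q+1$ times. Write
$y\in X$ as $cx+v$ with $v\in x^\perp$, so that $(v,v)=1-c^2$. We see that
$(x,y)=\pm1$ only for $y=\pm x$, and that for each $c\ne\pm1$ exactly $q+1$ vectors
$y\in X$ satisfy $(x,y)=c$. In particular $|X|=q(q-1)$, and Lemma~\ref{base} gives
\begin{equation}\label{dense}
\rho\ge\frac{(q+1)(|\Lambda|-s)}{q(q-1)}\ge\frac{(q+1)(4q-7)}{10q(q-1)}>\frac25 .
\end{equation}

Suppose that $\pm x$ and $\pm y$ are joined in $\Delta$, and put $c=(x,y)$. Let $Y$
be the graph on $X$ in which two vectors are joined when their inner product is $c$.
(This is one of the finite upper half plane graphs of \cite{Ter}.) It has valency
$q+1$, and $P=\SO(V)$ is transitive on its arcs by Witt's theorem. As $P$ preserves
$\Delta$, every edge of $Y$ maps to an edge of $\Delta$.

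At least $(q+1)(q-1)$ walks of length $2$ in $Y$ lead from $x$ to a vector
$x'\ne\pm x$. For a given $x'$, the middle vertex $z$ lies on the affine line
$(x,z)=(x',z)=c$, so there are at most two choices for it. These walks therefore
reach at least $\frac12(q^2-1)>\frac12|X|$ vectors. The same is true of $y$, so some
vector is reached in two steps from both $x$ and $y$. With the edge $\{x,y\}$, this
gives a closed walk of length $5$ in $Y$, and hence in $\Delta$. By
Lemma~\ref{walk}(i) we get $\rho\le\frac25$, contradicting (\ref{dense}).
\qed

\subsection{$M_0=\PSL(2,q_0)$ where $q=q_0^r$ and $r$ is odd}\label{sub}
Put $H=\PGL(2,q_0)$. As $r$ is odd, $H\cap T=M_0$ and $TH=P$. So $\PGammaL(2,q)$ acts
on $\O$ with stabilizer $H\lg f\rg$, and by Lemma~\ref{walk}(ii) the following
theorem settles this case.

\begin{theorem}\label{main2}
Let $G=\PGammaL(2,q)$ and $M=H\lg f\rg$, where $q_0\ge3$ and $r$ is an odd prime.
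Then $\rho>\frac12$.
\end{theorem}
\demo Write $q_0=p^m$ and
$$\theta=\frac{q_0^2+q_0+1}{q_0^2(q_0^2-q_0+1)},\qquad
|\O|=\frac{q(q^2-1)}{q_0(q_0^2-1)}>q_0^{3r-3}.$$
We bound the proportion of $\O$ fixed by the subgroups of prime order in $M$, in
three steps.

\medskip
(1) {\it Subgroups of $H$ account for at most $\theta$.}
Suppose that a nonscalar $x\in\GL(2,q_0)$ fixes $\a^g$, where $g\in\GL(2,q)$. Then
$gxg^{-1}=\lambda y$ with $y\in\GL(2,q_0)$ and $\lambda\in\FF_q$. Taking determinants
gives $\lambda^2\in\FF_{q_0}$, so $\lambda\in\FF_{q_0}$ because $r$ is odd. The
matrices $x$ and $\lambda y$ are similar over $\FF_q$, hence over $\FF_{q_0}$. As the
centralizer of $x$ is $\FF_q[x]^*$, we get $g\in\GL(2,q_0)\,\FF_q[x]^*$.

Thus $\Fix(x)$ lies in the orbit of $\a$ under $\FF_q[x]^*$. This orbit has length
$(q-\delta)/(q_0-\delta)\le(q-1)/(q_0-1)$, where $\delta=1,0,-1$ according as $x$ has
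two, one or no eigenlines over $\FF_{q_0}$. It depends only on $\FF_{q_0}[x]$, which
is one of the $q_0^2+q_0+1$ two-dimensional spaces of matrices over $\FF_{q_0}$
containing $I$. So the proportion is at most
$$\frac{q_0^2+q_0+1}{|\O|}\cdot\frac{q-1}{q_0-1}
=\frac{(q_0^2+q_0+1)q_0(q_0+1)}{q(q+1)}\le\theta .$$

A subgroup of prime order $\ell$ in $M$ that is not in $H$ has a unique generator in
$H\s$, where $\s=f^{n/\ell}$. Let $i_\ell$ be the number of elements of order $\ell$
in $H\s$, and put $j_\ell(a)=|\PGL(2,a):\PGL(2,a^{1/\ell})|$. By
Proposition~\ref{classes}(ii) and Lemma~\ref{count}, these subgroups account for at
most $i_\ell^2/j_\ell(q)$.

\medskip
(2) {\it The prime $\ell=r$ accounts for at most $\theta$.}
Here $j_r(q)=|\O|$. Also $\s$ centralizes $H$, so $i_r$ is the number of solutions of
$x^r=1$ in $H$. If $r\ge5$, then $i_r^2/|\O|<q_0^6/q_0^{12}<\theta$. If $r=3$, then
$H$ has $q_0(q_0\pm1)$ or $q_0^2-1$ elements of order $3$, and so
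$$\frac{i_3^2}{|\O|}\le\frac{(q_0^2+q_0+1)^2}{q_0^2(q_0^4+q_0^2+1)}=\theta .$$

(3) {\it The primes $\ell\ne r$ together account for at most $\frac29$.}
Such a prime divides $m$, and $\s$ induces an automorphism of order $\ell$ on
$\FF_{q_0}$. So $i_\ell=j_\ell(q_0)$, by Proposition~\ref{classes}(ii) applied to $H$.
Since $1\le j_\ell(a)/a^{3(1-1/\ell)}\le\frac43$, we have
$$i_\ell^2/j_\ell(q)\le\tfrac{16}9\,q_0^{-3(r-2)(1-1/\ell)}\le\tfrac{16}9\,2^{-3m/2}.$$
At most $m/2$ primes divide $m$, and $\frac89m\,2^{-3m/2}\le\frac29$ for $m\ge2$.

\medskip
If $q_0=3$, then step (3) is vacuous and $1-\rho\le2\theta=\frac{26}{63}<\frac12$. If
$q_0\ge4$, then $\theta\le\frac{21}{208}$ and
$1-\rho\le\frac{21}{104}+\frac29<\frac12$.
\qed

\subsection{$M_0\in\{A_4,S_4,A_5,\PGL(2,\sqrt q)\}$, or $M_0$ fixes a point of
$\PG(1,q)$}\label{rest}

\subsubsection{All but six groups}

\begin{lem}\label{nobase}
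In case {\rm(vii)} of Proposition~\ref{max} we have $b(T)>2$, so this case does not
occur.
\end{lem}
\demo Two points of $\PG(1,q)$ have a stabilizer of order $(q-1)/d>1$ in $T$. Now let
$M_0=\PGL(2,q_0)$, and identify $\O$ with the $T$-orbit of the subline
$\a=\FF_{q_0}\cup\{\infty\}$. Take $b\in\FF_q\setminus\FF_{q_0}$ and $\b=\a+b$. An
element of $M_0$ that preserves $\b$ fixes $\infty$, the only point of $\a\cap\b$. So
it is $z\mapsto uz+v$ with $u,v\in\FF_{q_0}$ and $(u-1)b\in\FF_{q_0}$, whence $u=1$.
Thus $\b$ lies in a suborbit of length $q_0^2-1$. A regular suborbit in addition would
give $|\O|\ge q_0^2+q_0^3-q_0$, whereas $|\O|=(q_0^3+q_0)/d$ and $q_0\ge3$.
\qed

Cases (iii)--(vi) remain. A regular suborbit requires $|\O|>|M_0|$, which excludes
$q=5$ in (iii), $q=7$ in (iv), $q=11,19$ in (v) and $q=9$ in (vi). Then $p$ does not
divide $|M|$. We replace $G$ by $P$ in (iii) and by $\PSigmaL(2,q)$ in (vi). For
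$q=11$ this changes nothing.

\begin{lem}\label{generic}
In cases {\rm(iii)--(vi)}, $\rho>\frac12$ unless $q\in\{11,13,17,29,31,49\}$.
\end{lem}
\demo By Proposition~\ref{classes}(i), each relevant class of subgroups of $P$ has
size at least $\binom q2$. In case (vi), Proposition~\ref{classes}(ii) shows that a
transposition of $M=S_5$ has centralizer $\PGL(2,p)$ in $T$, so its $T$-class has
size $\frac12p(p^2+1)$. Counting the subgroups of prime order in $M$ and using
Lemma~\ref{count}, we obtain the following bounds.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
G&M&\hbox{upper bound for }1-\rho&\hbox{less than $\frac12$ unless}\\ \hline
\PGL(2,p)&S_4&(3^2+6^2+4^2)/\binom q2&q=11,13\\
\PSL(2,p)&S_4&(9^2+4^2)/\binom q2&q=17\\
\PSL(2,p)&A_5&(15^2+10^2+6^2)/\binom q2&q=29,31\\
\PSigmaL(2,p^2)&S_5&361/\binom q2+200/(p^3+p)&q=49\\ \hline
\end{array}$$
\qed

\subsubsection{The six remaining groups}\label{six}
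Lemma~\ref{count} and the class sizes above give the following numbers of fixed points
for elements of $M$ of prime order. The last column comes from the orbit-counting
lemma applied to $M_0$.
$$\begin{array}{|c|c|ccc|c|c|}\hline
&&\multicolumn{3}{c|}{\hbox{in $M_0$, of order}}&\hbox{involution in}&\\
q&|\O|&2&3&5&M\setminus M_0&\hbox{rank of }T\\ \hline
13&91&3&4&&7&\\
17&102&6&3&&&\\
29&203&7&5&3&&8\\
31&248&8&5&3&&9\\
49&980&12&8&5&56&24\\ \hline
\end{array}$$

\begin{lem}\label{four}
If $q\in\{13,17,31,49\}$, then $\Delta$ has no edge.
\end{lem}
\demo We count the points of $\O\setminus\G$, taking $\a$ only once, and recall that
$|M|$ divides $|\G|$.

For $q=13$ there are at most $1+3\cdot2+6\cdot6+4\cdot3=55$. So $|\G|\ge48$ and
$\rho>\frac12$.

For $q=17$ the count gives $1+9\cdot5+4\cdot2=54$. A subgroup $\D_8$ of $M$ is normal
in a Sylow $2$-subgroup of $G$, of order $16$, so it fixes a second point. That point
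has been counted five times. So $|\G|\ge52$ and $\rho>\frac12$.

For $q=31$ there are at most $1+15\cdot7+10\cdot4+6\cdot2=158$. So $|\G|\ge120$ and
$\rho\ge\frac{15}{31}>\frac8{17}$, and Lemma~\ref{walk}(iii) applies with $R=9$.

For $q=49$, put $\s=(12)$, $z=(12)(34)$ and $y=(123)$ in $M=S_5$. The centralizer of
$z$ in $\C_T(\s)\cong\PGL(2,7)$ has order at least $12$ and meets $M_0$ in
$\lg z\rg$. So $\lg\s,z\rg$ fixes at least $6$ points. Next, $\s$ is conjugate to $f$,
so it acts on the cyclic group $\C_T(y)$ of order $24$ as $x\mapsto x^{\pm7}$. The
sign is negative because $\s$ inverts $y$. Hence $\s$ centralizes the subgroup of
order $8$, which meets $M_0$ trivially. So $\lg\s,y\rg$ fixes at least $8$ points, and
these are all the fixed points of $y$.

Now list the transpositions so that each after the first generates a conjugate of
$\lg\s,y\rg$ with an earlier one. The first fixes $56$ points, and each later one adds
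at most $48$. The subgroups of order $3$ then add nothing, each double transposition
adds at most $6$, and each subgroup of order $5$ adds at most $4$. The total is at most
$56+9\cdot48+15\cdot6+6\cdot4=602$. So $|\G|\ge480$ and
$\rho\ge\frac{24}{49}>\frac{23}{47}$, and Lemma~\ref{walk}(iii) applies with $R=24$.
\qed

For the last two groups we regard $\SL(2,q)$ as the group of quaternions of norm $1$
over $\FF_q$. The trace of a quaternion is twice its real part.

\begin{lem}\label{eleven}
If $q=11$, then $\Delta$ has no edge.
\end{lem}
\demo Take the preimage of $M_0$ to consist of $\pm1,\pm i,\pm j,\pm k$ and
$\frac12(\pm1\pm i\pm j\pm k)$. Suppose that $\{\a,\a^g\}$ is an edge of $\Delta$,
where $g=a_0+a_1i+a_2j+a_3k$ has norm $1$. The traces of the elements of $M_0g$ are
the numbers $\pm2a_\nu$ and $\pm a_0\pm a_1\pm a_2\pm a_3$. An element of trace
$\pm1$, $\pm3$ or $\pm4$ has order $3$ or $5$ in $T$. If no $2a_\nu$ is among these
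values, then every $a_\nu$ lies in $\{0,\pm1,\pm3\}$. As $\sum a_\nu^2=1$ and
$g\notin M_0$, the $a_\nu$ are then $3,1,1,1$ up to signs and order, and the trace
$3+1+1-1=4$ occurs.

So $\a^g=\a^x$ for some $x\in T$ of order $3$ or $5$, and
$\a,\a^x,\a^{x^2},\dots$ is a closed walk of length $3$ or $5$ in $\Delta$. But
$b(G)=2$ gives $\rho\ge\frac{24}{55}>\frac25$, contrary to Lemma~\ref{walk}(i).
\qed

\begin{lem}\label{twentynine}
If $q=29$, then $\Delta$ has no edge.
\end{lem}
\demo It suffices to find a neighbor $\g$ of $\a$ such that $G_\g$ meets every double
coset $MgM$. For then every point has the form $\a^{xm}$ with $x\in G_\g$ and
$m\in M$, and $\g^m$ is a common neighbor of $\a$ and $\a^{xm}$.

Let $G=T$ act on the space $\FF_{29}^3$ of pure quaternions. Its involutions are the
half-turns $t_w$ about the vectors $w$ for which $w\cdot w$ is a nonzero square. Take
$M$ to be the rotation group of the icosahedron reduced modulo $29$, with the golden
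ratio equal to $6$. Its axes are spanned by the cyclic shifts of
$$(1,0,0),\ (1,\pm6,\pm5);\qquad(1,\pm1,\pm1),\ (0,1,\pm7);\qquad(0,6,\pm1),$$
for rotations of order $2$, $3$ and $5$ respectively. The perfect group $M$ permutes,
up to sign, the six linear forms given by the axes of order $5$. So it preserves their
product
$$F(x,y,z)=(7x^2-y^2)(7y^2-z^2)(7z^2-x^2),$$
and $J(t_w)=F(w)/(w\cdot w)^3$ is invariant under conjugation by $M$.

Suppose that two involutions $t_w$ and $t'$ lie in the same double coset. After
conjugating $t'$ by an element of $M$, we have $t'=mt_w$, where $m\in M$ is inverted
by $t_w$. If $m$ has odd order, then $t'$ and $t_w$ are conjugate under $\lg m\rg$.
Otherwise $m$ is an involution, and after a further conjugation we have
$m=t_{(0,0,1)}$, $w=(x,y,0)$ with $x^2+y^2=1$, and $t'=t_{(y,-x,0)}$. The possible
sets $\{x^2,y^2\}$ are $\{0,1\}$, $\{5,25\}$, $\{6,24\}$ and $\{7,23\}$. Evaluating
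$F$, we conclude that
\begin{equation}\label{J}
J(t_w)=J(t'),\quad\hbox{or}\quad
\{J(t_w),J(t')\}\hbox{ is }\{8,20\},\ \{3,10\}\hbox{ or }\{7,17\}.
\end{equation}

Let $u=(1,2,2)$, $t=t_u$ and $\g=\a^t$. The vector $u$ is neither parallel nor
perpendicular to any axis of $M$, so $t$ normalizes no subgroup of prime order of $M$.
But $t$ normalizes $K=M\cap M^t$. If $|K|$ were even, then $t$ would centralize one of
its involutions, their number being odd. If $|K|$ were odd and greater than $1$, then
it would be prime. So $K=1$, and $\g$ is a neighbor of $\a$.

For each axis $v$ of order $2$ of $M$, the group $G_\g=M^t$ contains $t_w$, where
$w=2(u\cdot v)u-9v$. Seven of these involutions are as follows.
$$\begin{array}{|c|c|c|c|c|}\hline
v&w&F(w)&(w\cdot w)^3&J(t_w)\\ \hline
(1,0,0)&(-7,4,4)&12&16&8\\
(0,1,0)&(4,-1,8)&15&16&10\\
(0,0,1)&(4,8,-1)&7&16&24\\
(1,6,5)&(8,9,-11)&0&9&0\\
(1,6,-5)&(-3,-13,-1)&24&9&22\\
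(1,-6,-5)&(7,-1,-10)&4&9&23\\
(5,-1,6)&(14,11,6)&8&9&17\\ \hline
\end{array}$$
By (\ref{J}) they lie in seven distinct double cosets, and none lies in $M$ since
$K=1$. As $G$ has rank $8$, the group $G_\g$ meets every double coset.
\qed

Theorems~\ref{main1} and~\ref{main2} and Lemmas~\ref{nobase}--\ref{twentynine}
cover all the cases of Proposition~\ref{max}. This proves Theorem~\ref{main}.

\end{document}
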